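\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Lang}{\mathscr L}
\newcommand{\orb}[1]{X({}^\omega #1^\omega)}

\begin{document}

\title{Minimal components of substitution subshifts:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short, self-contained proof of Henry's characterization of the minimal components of a substitution subshift. Cutting a long factor into boundedly many prefixes and suffixes of iterated images of letters yields the tame and the wild components at once. The same argument shows that the subshifts obtained are minimal.
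\end{abstract}

\section*{Introduction}

The subshift $X_\sigma$ of a non-primitive substitution $\sigma$ can have several minimal components. When all letters are growing, these come from primitive restrictions of powers of $\sigma$, the \textit{main sub-substitutions} of Durand \cite{Durand}. Classifications of this kind were proved by Cortez and Solomyak \cite{CS} for tilings, and by Byszewski, Konieczny and Krawczyk \cite{BKK} for one-sided subshifts.

Bounded letters create components of another kind. They can pile up on one side of a growing letter, and they then form a periodic word. This goes back to Ehrenfeucht and Rozenberg \cite{ER} and Pansiot \cite{Pansiot}, and Klouda and Starosta \cite{KS} computed the periods. Maloney and Rust \cite{MR} called a substitution \textit{tame} when this does not happen, and Shimomura \cite{Shimomura} described the minimal substitution subshifts by combining tameness with a weak form of primitivity.

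The complete list of minimal components, for an arbitrary substitution, is due to Henry \cite{Henry}. His proof, the only one we know of the full statement, has two separate halves. For the components containing a growing letter, it uses the finiteness of the set of subshifts of $X_\sigma$ \cite{BPR} and the desubstitution of bi-infinite words to show that $\sigma$ permutes these subshifts. It then applies the tameness and minimality criteria of \cite{MR,Shimomura}. For the other components, it follows the evolution of the gaps between growing letters and puts every maximal factor over bounded letters in a normal form.

The purpose of this paper is to prove Henry's theorem without these tools. We show directly that \textit{every} subshift $Y \subset X_\sigma$ contains a member of his list. The language of $Y$ contains, up to symmetry, arbitrarily long prefixes of words $\sigma^{pn}(c)$, where $c$ is the first growing letter of $\sigma^p(c)$. If something precedes $c$ in $\sigma^p(c)$, these prefixes give a periodic orbit. If nothing does, they contain the whole words $\sigma^{pn}(c)$, and this gives a sub-substitution. Applying the same statement to a main sub-substitution, whose own list has only one member, proves that its subshift is minimal.

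The theorem and the objects in it are Henry's, and the elementary ingredients of our proof are familiar. Cutting a factor at the lowest level where it occurs is standard in grammar-based compression, see for example \cite{Charikar}. The eventually periodic behaviour of prefixes is classical for D0L-systems \cite{RS,CuS}, and one-sided fixed points are used to study subshifts in \cite{BKK,BPR}. The computation in Lemma~\ref{wild} is that of \cite{KS} and \cite[Lemma 2.8]{MR}. Our contribution is to combine them into Proposition~\ref{key}, which gives both directions of the theorem.

\section{Preliminaries}

\subsection{Notations}

\subsubsection*{Words and subshifts}

Let $A$ be a finite alphabet and let $\varepsilon$ be the empty word. The notation $u \sqsubset v$ means that $u$ is a factor of $v$. A set of words is \textit{factorial} if it contains the factors of its elements.

A \textit{subshift} is a non-empty closed set $Y \subset A^{\mathbb Z}$ invariant under the shift and its inverse. The finite factors of its points form its language $\Lang(Y)$, and a point lies in $Y$ as soon as all its factors lie in $\Lang(Y)$. The \textit{minimal components} of $Y$ are the subshifts of $Y$ that are minimal for inclusion. For $u \in A^+$, the orbit of $\cdots uuu \cdots$ is a minimal subshift, written $\orb{u}$.

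\subsubsection*{Substitutions}

A \textit{substitution} is a map $\sigma : A \to A^+$, extended to words by concatenation. The lengths $|\sigma^n(a)|$ are non-decreasing in $n$. The letter $a$ is \textit{growing} if they tend to infinity, and \textit{bounded} otherwise. We write $C$ and $B$ for the sets of growing and bounded letters, and we always assume $C \neq \emptyset$. Clearly $\sigma(B) \subset B^+$, and the image of a growing letter contains a growing letter.

Let $\Lang(\sigma)$ be the set of factors of the words $\sigma^n(a)$, for $a \in A$ and $n \geq 0$. The points of $A^{\mathbb Z}$ with all their factors in $\Lang(\sigma)$ form a subshift $X_\sigma$, which is non-empty by compactness. A minimal component of $X_\sigma$ is \textit{wild} if it lies in $B^{\mathbb Z}$, and \textit{tame} otherwise.

\subsection{The candidate components}

We recall the definitions of \cite{Henry} that are needed to state the theorem.

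\subsubsection*{Left and right periods}

For $c \in C$, let $\lambda(c)$ be the first growing letter of $\sigma(c)$. Then $\lambda^n(c)$ is the first growing letter of $\sigma^n(c)$. We call $c$ \textit{left-periodic}, or more precisely \textit{left-$p$-periodic}, if it lies on a cycle of $\lambda$ of length $p$. In that case $\sigma^p(c)$ begins with $L(c)\,c$ for a unique word $L(c) \in B^*$, and by induction on $n \geq 1$,
\begin{equation}\label{prefix}
\sigma^{pn}(c) \quad\text{begins with}\quad \sigma^{p(n-1)}(L(c)) \cdots \sigma^p(L(c))\,L(c)\,c.
\end{equation}
A letter $c \in C$ is \textit{left-isolated} if some $\sigma^n(c)$, $n \geq 1$, begins with $uc$ for a word $u \in B^+$. This forces $\lambda^n(c)=c$. So, by \eqref{prefix}, $c$ is left-isolated if and only if it is left-periodic and $L(c) \neq \varepsilon$.

\begin{definition}
Let $c$ be left-$p$-periodic. A word over $B$ has finitely many iterated images, so there are least integers $q \geq 0$ and $t \geq 1$ such that $\sigma^{p(q+t)}(L(c'))=\sigma^{pq}(L(c'))$ for all $c'$ on the cycle of $c$. The \textit{left period} of $c$ is the word
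\[
LP(c) := \sigma^{p(q+t-1)}(L(c)) \cdots \sigma^{p(q+1)}(L(c))\,\sigma^{pq}(L(c)).
\]
It belongs to $B^+$ when $c$ is left-isolated.
\end{definition}

Reading all words from right to left defines \textit{right-periodic} letters, \textit{right-isolated} letters and the \textit{right period} $RP(c)$. We write $C_{liso}$ and $C_{riso}$ for the sets of left- and right-isolated letters, and $C_{niso} := C \setminus (C_{liso} \cup C_{riso})$.

\subsubsection*{Main sub-substitutions}

For a non-empty set $D \subset C$, let $\Gamma(D)$ be the non-empty set of growing letters occurring in the words $\sigma(d)$, $d \in D$. The map $\Gamma$ preserves inclusion, and $\Gamma^n(D)$ is the set of growing letters occurring in the words $\sigma^n(d)$, $d \in D$.

\begin{definition}
A non-empty set $D \subset C$ is a \textit{periodic alphabet} if $\Gamma^k(D)=D$ for some $k \geq 1$, and the least such $k$ is its \textit{period}. A \textit{minimal alphabet} is a periodic alphabet that contains no other one. A \textit{main sub-substitution} of $\sigma$ is a restriction
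\[
\sigma^k|_{D \cup B} : D \cup B \to (D \cup B)^+,
\]
where $D \subset C_{niso}$ is a minimal alphabet and $k$ is its period.
\end{definition}

\subsection{Results}

We prove the main theorem of \cite{Henry}.

\begin{theorem}[Henry]\label{main}
Let $\sigma : A \to A^+$ be a substitution.

(i) The tame minimal components of $X_\sigma$ are exactly the subshifts $X_\tau$, with $\tau$ a main sub-substitution of $\sigma$.

(ii) The wild minimal components of $X_\sigma$ are exactly the orbits $\orb{LP(c)}$ for $c \in C_{liso}$ and $\orb{RP(c)}$ for $c \in C_{riso}$.

Moreover, these substitutions and words are computable from $\sigma$.
\end{theorem}

\begin{example}
Let $\sigma : a \mapsto b0b,\ b \mapsto aa,\ c \mapsto 0ca,\ 0 \mapsto 1,\ 1 \mapsto 0$, so that $B=\{0,1\}$. The minimal alphabets are $\{a\}$ and $\{b\}$, of period $2$, and they give two tame components. The only isolated letter is $c \in C_{liso}$, with $L(c)=0$ and $LP(c)=10$. It gives the wild component $\orb{(10)}$.
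\end{example}

The theorem will follow from a statement about subshifts that need not be minimal.

\begin{proposition}\label{key}
Let $\sigma$ be a substitution. Every subshift $Y \subset X_\sigma$ satisfies at least one of the following properties.

(a) $Y$ contains $\orb{LP(c)}$ for some $c \in C_{liso}$, or $\orb{RP(c)}$ for some $c \in C_{riso}$.

(b) There is a main sub-substitution $\tau=\sigma^k|_{D \cup B}$ such that $X_\tau \subset Y$ and $D \subset \Lang(Y)$.
\end{proposition}

In Section~\ref{secvisible} we attach a letter to $Y$. In Section~\ref{seccomp} we use this letter to prove Proposition~\ref{key}, and we deduce (i) and (ii). Computability is checked in Section~\ref{seccompute}. Each lemma stated for the left side also holds for the right side, by reversing all words.

\section{Prefixes and suffixes}\label{secvisible}

\begin{definition}
Let $F$ be a factorial set. A left-$p$-periodic letter $c$ is \textit{left-visible} in $F$ if $F$ contains arbitrarily long words that are each a prefix of some $\sigma^{pn}(c)$, $n \geq 0$. With right-periodic letters and suffixes, we obtain \textit{right-visible} letters.
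\end{definition}

\begin{lemma}\label{visible}
For every subshift $Y \subset X_\sigma$, some letter is left-visible or right-visible in $\Lang(Y)$.
\end{lemma}
\begin{proof}
Let $M := \max_{a \in A}|\sigma(a)|$ and let $u \in \Lang(Y)$ with $|u| \geq 2$. Choose $b \in A$ and $n$ such that $u \sqsubset \sigma^n(b)$, with $n$ as small as possible. Then $n \geq 1$, and $\sigma^n(b)$ is a product of at most $M$ blocks $\sigma^{n-1}(a)$, none of which contains $u$. An occurrence of $u$ therefore meets each block in a prefix or a suffix of that block, possibly empty. One of these pieces has length at least $|u|/M$, and it belongs to $\Lang(Y)$.

Now let $|u|$ tend to infinity. Up to symmetry, and since $A$ is finite, we get a letter $a$ and words $u_i \in \Lang(Y)$ such that $|u_i| \to \infty$ and $u_i$ is a prefix of some $\sigma^{n_i}(a)$. In particular $a \in C$ and $n_i \to \infty$.

The orbit of $a$ under $\lambda$ ends in a cycle, say of length $p$. Passing to a subsequence, we can write $n_i=r+pm_i$ with $m_i \geq 0$, where $r$ is fixed and so large that $c := \lambda^r(a)$ is on this cycle. Then $\sigma^r(a)$ begins with $wc$ for some $w \in B^*$, so
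\[
\sigma^{n_i}(a) \quad\text{begins with}\quad \sigma^{pm_i}(w)\,\sigma^{pm_i}(c).
\]
The length of $\sigma^{pm_i}(w)$ is bounded, whereas the lengths of $u_i$ and $\sigma^{pm_i}(c)$ tend to infinity. Hence $u_i$ contains a prefix of $\sigma^{pm_i}(c)$ whose length tends to infinity, and $c$ is left-visible in $\Lang(Y)$.
\end{proof}

\section{Tame and wild minimal components}\label{seccomp}

\subsection{The two kinds of visible letters}

In the next two lemmas, $F$ is a factorial set and $c$ is a left-$p$-periodic letter that is left-visible in $F$.

\begin{lemma}\label{wild}
If $c \in C_{liso}$, then $F$ contains every power of $LP(c)$.
\end{lemma}
\begin{proof}
By \eqref{prefix}, for $n>q$ the word $\sigma^{pn}(c)$ begins with
\[
\sigma^{p(n-1)}(L(c)) \cdots \sigma^{pq}(L(c)).
\]
This word has length at least $n-q$. It is a suffix of a power of $LP(c)$, since the sequence $(\sigma^{pj}(L(c)))_{j \geq q}$ has period $t$. Arbitrarily long prefixes can only come from arbitrarily large $n$, so $F$ contains arbitrarily long factors of powers of $LP(c)$. Being factorial, it contains all these powers.
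\end{proof}

\begin{lemma}\label{tame}
If $c \notin C_{liso}$, then there is a minimal alphabet $D$, of period $k$, such that $\sigma^{kn}(d) \in F$ for all $d \in D$ and $n \geq 0$.
\end{lemma}
\begin{proof}
Here $\sigma^p(c)$ begins with $c$, so each word $\sigma^{pn}(c)$ is a prefix of the next one. As $c$ is left-visible, all these words belong to $F$.

Since $\Gamma$ acts on a finite set, $\Gamma^{pm}(\{c\})$ is a periodic alphabet for some $m$. It contains a minimal alphabet $D$, say of period $k$. For $d \in D$ and $n \geq 0$, we have
\[
d \in \Gamma^{(p-1)kn}(D) \subset \Gamma^{(p-1)kn+pm}(\{c\}).
\]
Thus $d \sqsubset \sigma^{(p-1)kn+pm}(c)$, and so $\sigma^{kn}(d) \sqsubset \sigma^{p(kn+m)}(c) \in F$.
\end{proof}

\begin{proof}[\textbf{Proof of Proposition~\ref*{key}}]
Suppose that (a) fails. By Lemma~\ref{wild}, no letter of $C_{liso}$ is left-visible in $\Lang(Y)$, and no letter of $C_{riso}$ is right-visible. Lemmas~\ref{visible} and~\ref{tame} then give a minimal alphabet $D$, of period $k$, such that
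\begin{equation}\label{blocks}
\sigma^{kn}(d) \in \Lang(Y) \quad\text{for all } d \in D \text{ and } n \geq 0.
\end{equation}
Taking $n=0$ gives $D \subset \Lang(Y)$. Letting $n$ run over the multiples of $p$ shows that any left-$p$-periodic letter of $D$ is left-visible, hence not left-isolated. The same holds on the right. So $D \subset C_{niso}$, and $\tau := \sigma^k|_{D \cup B}$ is a main sub-substitution.

Let $x \in X_\tau$. The words $\tau^n(b)$ with $b \in B$ have bounded length, so every long enough factor of $x$ occurs in some $\tau^n(d)$ with $d \in D$. By \eqref{blocks}, all factors of $x$ lie in $\Lang(Y)$, so $x \in Y$. This proves (b).
\end{proof}

\subsection{Proof of Theorem~\ref*{main} (i) and (ii)}

A letter $c \in C_{liso}$ is left-visible in $\Lang(\sigma)$, so $\orb{LP(c)} \subset X_\sigma$ by Lemma~\ref{wild}. This is a periodic orbit over $B$, hence a wild minimal component. The same holds for $\orb{RP(c)}$ with $c \in C_{riso}$.

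Let $\tau=\sigma^k|_{D \cup B}$ be a main sub-substitution. We have $X_\tau \subset X_\sigma$, and the set of growing letters of $\tau$ is $D$. A letter that is isolated for $\tau$ is isolated for $\sigma$, so $\tau$ has no isolated letter. An alphabet that is periodic for $\tau$ is periodic for $\sigma$, so $D$ is the only one, and its period for $\tau$ is $1$. Thus the only main sub-substitution of $\tau$ is $\tau$ itself. Proposition~\ref{key}, \textit{applied to $\tau$}, now says that every subshift $Y \subset X_\tau$ satisfies $X_\tau \subset Y$ and $D \subset \Lang(Y)$. So $X_\tau$ is a tame minimal component of $X_\sigma$.

Conversely, by Proposition~\ref{key}, every minimal component of $X_\sigma$ contains one of the subshifts above, and is therefore equal to it. \qed

\begin{remark}
The growing letters occurring in $X_\tau$ are exactly those of $D$, so distinct main sub-substitutions give distinct components. Also, for $d \in D$, the sequence $(\Gamma^{kn}(\{d\}))_{n \geq 0}$ reaches a periodic alphabet contained in $D$, so it is eventually equal to $D$. Hence $\tau$ is \textit{l-primitive} in the sense of \cite{Shimomura}: for large $n$, each $\tau^n(d)$ with $d \in D$ contains every letter of $D$. The proof above does not need this fact.
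\end{remark}

\section{Computing minimal components}\label{seccompute}

It remains to prove the last sentence of Theorem~\ref{main}. Fix $a \in A$ and let $S_n$ be the set of letters of $\sigma^n(a)$. Since $S_n$ determines $S_{n+1}$, we can compute these sets until they close a cycle. We have $|\sigma^{n+1}(a)|>|\sigma^n(a)|$ exactly when $S_n$ contains a letter $b$ with $|\sigma(b)| \geq 2$. So $a$ is growing if and only if some set on the cycle contains such a letter. This computes $B$ and $C$.

Then $\lambda$, its right-hand analogue and $\Gamma$ are explicit maps on finite sets. Their cycles give the words $L(c)$ and their right-hand analogues, the isolated letters, and the minimal alphabets with their periods, hence the main sub-substitutions. Finally, applying $\sigma^p$ to the tuple of words $L(c')$ of a cycle until it repeats gives $q$, $t$ and $LP(c)$, and likewise for $RP(c)$. This completes the proof of Theorem~\ref{main}. \qed

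\section{Discussion}

The proof is short because a subshift only has to \textit{contain} a candidate. In Lemma~\ref{visible} we can therefore keep one piece of a long factor and discard the rest. For the same reason, we do not recover two intermediate results of \cite{Henry} that have their own interest: the normal form of the factors over $B$, and the permutation induced by $\sigma$ on all the subshifts of $X_\sigma$.

Henry remarks that his results extend to erasing morphisms $\sigma : A \to A^*$, and so does our proof. In that setting, an unbounded sequence $(|\sigma^n(a)|)_n$ still tends to infinity, and it is decidable whether a letter is growing \cite[Section 3]{BPR}. In the definition of an isolated letter, one has to ask that no power of $\sigma$ erase the word $u$, as the example $0 \mapsto 100$, $1 \mapsto \varepsilon$ shows. The only step that then changes is the start of Lemma~\ref{tame}. There $\sigma^{pq}(L(c))=\varepsilon$, so $\sigma^{pn}(c)$ is a prefix of $\sigma^{p(n+1)}(c)$ for $n \geq q$, and it suffices to choose $m \geq q$.

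\end{document}
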